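\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prob}{Problem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\ID}{{\mathbb D}}
\newcommand{\IT}{{\mathbb T}}
\newcommand{\IZ}{{\mathbb Z}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Bohr inequality beyond the radius $1/\sqrt2$]{Bohr inequality beyond the radius $1/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 30A10, 30B10, 30H05; Secondary 30J10}
\keywords{Bounded analytic functions, Bohr's inequality, majorant series, Blaschke products, winding number}

\begin{abstract}
Let $m(r)$ be the supremum of $\sum|a_n|r^n$ over the power series bounded by $1$ in the unit disk.
Bombieri and Bourgain proved that $m(r)<(1-r^2)^{-1/2}$ for $r>1/\sqrt2$. We estimate the gap explicitly at every such
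radius. In particular, it is at least $\frac1{72}(1-r^2)^{3/2}d^2$, where $d$ is the distance from $1/(1-r^2)$ to the
nearest integer. The same obstruction is present for every weighted sum $\sum w_n|a_n|$, and it gives the Bohr radius
of the functions with $|f(0)|=a$ to second order as $a\to0$.
\end{abstract}

\maketitle

\section{Preliminaries and Main Results}

Let $\mathcal B$ be the class of functions $f(z)=\sum_{n=0}^\infty a_nz^n$ that are analytic in the unit disk $\ID$ and
satisfy $|f|\le1$ there. For $0<r<1$, put
$$M_f(r)=\sum_{n=0}^\infty|a_n|r^n\quad\mbox{and}\quad m(r)=\sup_{f\in\mathcal B}M_f(r).$$
Bohr's theorem \cite{Bohr}, in the sharp form due to Riesz, Schur and Wiener, says that $m(r)=1$ precisely when $r\le1/3$.
Bombieri \cite{Bom} showed that
$$m(r)=\frac{3-\sqrt{8(1-r^2)}}{r}\quad\mbox{for }\frac13\le r\le\frac1{\sqrt2}.$$
The survey \cite{AAP} describes the history of the subject.

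Several Bohr radii are governed by the function $m$. For instance, the Bohr radius of the functions $z^qf(z^p)$,
$f\in\mathcal B$, with $p,q\ge1$, is the root of $r^qm(r^p)=1$. Kayumov and Ponnusamy \cite{KP1} found it for $q=1$ and
thereby solved the problem of Ali, Barnard and Solynin \cite{ABS} on odd functions. Their argument depends on the fact
that the root satisfies $r^p\le1/\sqrt2$, and this fails as soon as $q>p$.

For larger radii, the basic estimate is the Cauchy--Schwarz bound
\begin{equation}\label{CS}
m(r)\le\frac1{\sqrt{1-r^2}},
\end{equation}
which is attained at $r=1/\sqrt2$. Bombieri and Bourgain \cite{BB} proved that \eqref{CS} is strict for $r>1/\sqrt2$. They
also showed that the two sides differ by $O\big((\log\frac1{1-r})^{3/2+\varepsilon}\big)$ as $r\to1$, for each
$\varepsilon>0$. Their strict inequality is qualitative, and we know of no lower estimate for the difference as $r\to1$.
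This leads to the following question.

\begin{prob}\label{prob1}
By how much does $m(r)$ fall below $1/\sqrt{1-r^2}$ when $r>1/\sqrt2$?
\end{prob}

It is convenient to write
$$K=\frac1{1-r^2}\quad\mbox{and}\quad\Delta(r)=1-\sqrt{1-r^2}\,m(r).$$
Our first result shows that $\Delta(r)$ is at least of order $K^{-2}$ unless $K$ is close to an integer. The proofs are
given in Section \ref{sec2}.

\begin{thm}\label{th1}
Let $0<r<1$ and $d=\dist(K,\IZ)$. Then
\begin{equation}\label{main1}
m(r)\le\frac1{\sqrt{1-r^2}}-\frac{(1-r^2)^{3/2}}{72\,r^2}\,d^2 .
\end{equation}
Moreover, if $K\ge3/2$, then
\begin{equation}\label{main2}
\Delta(r)\ge\big(1-7d^{2/3}K^{-1/6}\big)\frac{d^2}{8K(K-1)} .
\end{equation}
The number $8$ cannot be decreased: the two sides of \eqref{main2} are asymptotically equal as $r\to1/\sqrt2$.
\end{thm}

Letting $K$ run through the half-integers in \eqref{main2}, we obtain the following.

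\begin{cor}\label{cor1}
We have
$$\limsup_{r\to1}\,(1-r^2)^{-3/2}\left(\frac1{\sqrt{1-r^2}}-m(r)\right)\ge\frac1{32}.$$
\end{cor}

Theorem \ref{th1} says nothing at the radii $r=\sqrt{1-1/k}$, $k=2,3,\ldots$. A different obstruction acts there. It
singles out $k=2$, and it makes the theorem of Bombieri and Bourgain explicit at every radius.

\begin{thm}\label{th2}
If $1/\sqrt2<r<1$, then
$$\Delta(r)\ge10^{-4}\min\{1,(K-2)^2\}\,(2K)^{-2K}.$$
\end{thm}

The integers in Theorem \ref{th1} are winding numbers. For a finite Blaschke product, $\sum n|a_n|^2$ is the degree.
This identity is classical; see \cite{Bre} for its role in degree theory, and \cite{GVWW} for its reading as the
quantization of an expected return time. We need a stable form of it, in which only the moduli of the coefficients are
known, and only approximately. That form applies to arbitrary weights.

\begin{thm}\label{th3}
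Let $w_n\ge0$ and $\sum_{n=0}^\infty w_n^2=1$. Put
$$\mu=\sum_{n=0}^\infty nw_n^2,\qquad\sigma^2=\sum_{n=0}^\infty(n-\mu)^2w_n^2,\qquad d=\dist(\mu,\IZ),$$
and suppose that $\mu<\infty$ and $0<\sigma<\infty$. Then every $f\in\mathcal B$ satisfies
$$\sum_{n=0}^\infty w_n|a_n|\le1-\max\left\{\frac19,\,1-4\sqrt d\right\}\frac{d^2}{8\sigma^2}.$$
\end{thm}

As an application, let $R(a)$ denote the Bohr radius of the class of $f\in\mathcal B$ with $|f(0)|=a$. The problem of
finding it goes back to Ricci \cite{Ric}. Bombieri \cite{Bom} proved that $R(a)=1/(1+2a)$ for $1/2\le a<1$. For smaller
$a$, the Cauchy--Schwarz inequality gives
$$R(a)\ge\sqrt{\frac{1-a}2}=\frac1{\sqrt2}\left(1-\frac a2-\frac{a^2}8-\cdots\right).$$
Theorem \ref{th3} supplies exactly the missing second order term.

\begin{cor}\label{cor2}
As $a\to0$,
$$R(a)=\frac1{\sqrt2}\left(1-\frac a2\right)+O(a^{5/2}).$$
\end{cor}

These results answer Problem \ref{prob1} only in part. They bound the gap from below at every radius, but they determine
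neither $m(r)$ nor the true order of $\Delta(r)$ as $r\to1$. Moreover, the bound of Theorem \ref{th2} is far smaller than
that of Theorem \ref{th1}. We therefore leave the following open.

\begin{prob}
Is there a constant $A$ such that $\Delta(r)\ge(1-r)^A$ for all $r$ close to $1$? What is the exact order of $\Delta(r)$?
\end{prob}

\section{Proofs of Theorems \ref{th1}, \ref{th2} and \ref{th3}, and Remarks}\label{sec2}

Norms and integrals without limits are taken on the unit circle $\IT$, with respect to $d\theta/2\pi$.

Let $(w_n)$ be as in Theorem \ref{th3} and let $f\in\mathcal B$. Write $a_n=\epsilon_n|a_n|$ with $|\epsilon_n|=1$, and define
$$g(z)=\sum_{n=0}^\infty\epsilon_nw_nz^n .$$
Since $\sigma<\infty$, the function $g$ is continuous on $\overline\ID$, and $G(\theta)=g(e^{i\theta})$ is absolutely
continuous with $G'\in L^2$. We put
$$u=|G|-1,\qquad v=\|u\|_2,\qquad\eta=\|u\|_\infty .$$
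As $\|G\|_2=1$, the function $u$ has a zero, and $v^2=2-2\|G\|_1$. Hence
\begin{equation}\label{dual}
\sum_{n=0}^\infty w_n|a_n|=\int f\,\overline g\le\|G\|_1=1-\frac{v^2}2 .
\end{equation}
So it suffices to bound $v$ from below. We shall use two lemmas.

\begin{lem}\label{lem1}
We have $\eta^2\le2\pi\sigma v$. If $\eta<1$, then the number $D$ of zeros of $g$ in $\ID$ satisfies
\begin{equation}\label{wind}
|D-\mu|\le\frac{2-\eta}{1-\eta}\,\sigma v .
\end{equation}
In all cases,
\begin{equation}\label{step}
\frac{v^2}2\ge(1-2\eta)\frac{d^2}{8\sigma^2}.
\end{equation}
\end{lem}

\begin{proof}
Let $H=G'-i\mu G$. Parseval's identity gives
$$\|H\|_2=\sigma\quad\mbox{and}\quad\int H\,\overline G=0 .$$
Since $|G|=|e^{-i\mu\theta}G|$, we have $|u'|\le|H|$ almost everywhere. During one turn around the circle, $u^2$ rises from
$0$ to $\eta^2$ and returns to $0$. Therefore
$$2\eta^2\le\int_0^{2\pi}2|uu'|\,d\theta\le4\pi\sigma v,$$
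which is the first assertion.

If $\eta<1$, then $G$ does not vanish, and $\int G'/G=iD$ by the argument principle. Consequently,
$$i(D-\mu)=\int\frac HG=\int H\left(\frac1G-\overline G\right)=\int H\,\frac{1-|G|^2}{G}.$$
Now
$$\frac{\big|1-|G|^2\big|}{|G|}=|u|\left(1+\frac1{1+u}\right)\le\frac{2-\eta}{1-\eta}\,|u|,$$
and \eqref{wind} follows from the Cauchy--Schwarz inequality.

Finally, \eqref{step} is trivial if $\eta\ge1/2$. If $\eta<1/2$, then $d\le|D-\mu|$ and \eqref{wind} give
$\sigma v\ge(1-\eta)d/2$. Squaring proves \eqref{step}.
\end{proof}

The weights that correspond to $m(r)$ are
\begin{equation}\label{geo}
w_n=\sqrt{1-r^2}\,r^n,\qquad\mbox{with}\quad\mu=K-1\quad\mbox{and}\quad\sigma^2=K(K-1).
\end{equation}
For these weights, the supremum over $f\in\mathcal B$ of the left side of \eqref{dual} is $1-\Delta(r)$, and there is a
better estimate for $\eta$.

\begin{lem}\label{lem2}
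For the weights \eqref{geo}, we have $\eta^3\le38K^{3/2}v^2$.
\end{lem}

\begin{proof}
Since $\sum nw_n=r(1+r)^2K^{3/2}$, the function $u$ is Lipschitz with constant $\Lambda=4K^{3/2}$. It has a zero, so
$\eta\le\pi\Lambda$. Integrating on both sides of a point where $|u|=\eta$, we obtain
$$v^2\ge\frac1\pi\int_0^{\eta/\Lambda}(\eta-\Lambda t)^2\,dt=\frac{\eta^3}{3\pi\Lambda}.$$
It remains to note that $12\pi<38$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Suppose first that $\sigma v<d/6$. As $d\le1/2$, Lemma \ref{lem1} gives $\eta^2\le\pi/6$, and so $\eta<3/4$. Then
\eqref{wind} yields $d\le5\sigma v<d$, which is impossible. Thus
$$\frac{v^2}2\ge\frac{d^2}{72\sigma^2}.$$

Next, if $\sigma v\ge d/2$, then $v^2/2\ge d^2/(8\sigma^2)$. Otherwise $\eta\le\sqrt{\pi d}\le2\sqrt d$, and \eqref{step}
applies. In both cases,
$$\frac{v^2}2\ge\big(1-4\sqrt d\big)\frac{d^2}{8\sigma^2}.$$
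The theorem now follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Take the weights \eqref{geo}, for which $\dist(\mu,\IZ)=\dist(K,\IZ)$. Theorem \ref{th3} gives
\begin{equation}\label{rel}
\Delta(r)\ge\frac{d^2}{72K(K-1)} .
\end{equation}
Since $K-1=r^2K$, multiplication by $\sqrt K$ turns this into \eqref{main1}.

Now let $K\ge3/2$ and $f\in\mathcal B$. If $\sigma v\ge d/2$, then $v^2/2\ge d^2/(8\sigma^2)$. Otherwise Lemma \ref{lem2}
and the inequality $K/(K-1)\le3$ show that
$$\eta^3\le\frac{38K^{3/2}d^2}{4K(K-1)}\le\frac{29\,d^2}{\sqrt K},$$
whence $2\eta\le7d^{2/3}K^{-1/6}$. In view of \eqref{step} and \eqref{dual}, this proves \eqref{main2}.

For the sharpness, put $b=1/\sqrt2$. The $n$-th coefficient of $(b-z)/(1-bz)$ has modulus $\sqrt{1-b^2}\,b^n$ for every
$n\ge0$. Hence
\begin{equation}\label{angle}
\Delta(r)\le1-\frac{\sqrt{(1-r^2)(1-b^2)}}{1-rb}=2(r-b)^2+O(|r-b|^3)
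\end{equation}
as $r\to b$. On the other hand, $K\to2$ and $d\sim4\sqrt2\,|r-b|$. So the right side of \eqref{main2} is also asymptotic to
$2(r-b)^2$.
\end{proof}

The next proof uses a device familiar from Tur\'an's power sum method \cite{Tur}: one term of an exponential sum is
recovered from the later terms by means of a function that vanishes at all the bases.

\begin{proof}[Proof of Theorem \ref{th2}]
If $2<K\le5/2$, then $d=K-2$, and \eqref{rel} gives $\Delta(r)\ge(K-2)^2/270$, which is more than is required.

So let $K\ge5/2$, and put
$$\varepsilon=10^{-4}(2K)^{-2K}\le10^{-4}(2K)^{-5}.$$
Suppose, on the contrary, that $\Delta(r)<\varepsilon$. By \eqref{dual}, there is $f\in\mathcal B$ whose associated
function $g$, formed with the weights \eqref{geo}, satisfies $v^2<2\varepsilon$. Note that $g$ is analytic for $|z|<1/r$.

\smallskip
\noindent{\bf Step 1: approximation by a Blaschke product.}
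Lemma \ref{lem2} gives $\eta<1/2$. By \eqref{wind},
$$|D-(K-1)|\le3K\sqrt{2\varepsilon}<1,$$
and so $1\le D\le K$. Factor $g=Bh$, where $B$ is a Blaschke product of degree $D$, and $h$ is analytic and zero-free on
$\overline\ID$ with $h(0)>0$. We have $\int u=-v^2/2$, and $\log(1+t)\ge t-t^2$ for $t\ge-1/2$. Therefore
$$\log h(0)=\int\log(1+u)\ge-\frac32v^2 .$$
Since $\|h\|_2=1$, it follows that
$$\|g-B\|_2^2=\|h-1\|_2^2=2-2h(0)\le3v^2<6\varepsilon .$$
After moving the zeros $z_1,\ldots,z_D$ of $B$ slightly, we may assume that they are distinct and nonzero, and that
$\|g-B\|_2^2<6\varepsilon$ still holds.

Write $B(z)=\sum b_nz^n$. Then $\sum(|b_n|-w_n)^2<6\varepsilon$ and $|b_n|+w_n\le2$. Hence
\begin{equation}\label{close}
\left(\sum_{n=0}^\infty\big(|b_n|^2-w_n^2\big)^2\right)^{1/2}\le5\sqrt\varepsilon\le\frac1{100K}.
\end{equation}
In particular, as $w_0^2=1/K$,
\begin{equation}\label{b0}
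\frac{0.99}K\le|b_0|^2\le\frac{1.01}K .
\end{equation}

\smallskip
\noindent{\bf Step 2: extrapolation to the index $0$.}
Since $B(\infty)=1/\overline{b_0}$, the partial fraction expansion of $B$ has the form
$$B(z)=\frac1{\overline{b_0}}+\sum_{j=1}^D\frac{c_j}{1-\overline{z_j}\,z}.$$
Put $\beta_n=\sum_jc_j\overline{z_j}^{\,n}$ and $y_n=|\beta_n|^2-w_n^2$ for $n\ge0$. Then $\beta_n=b_n$ for $n\ge1$, whereas
$\beta_0=b_0-1/\overline{b_0}$. By \eqref{b0} and the assumption $K\ge5/2$,
\begin{equation}\label{y0}
y_0=\frac1{|b_0|^2}-2+|b_0|^2-\frac1K\ge\frac K{1.01}-2-\frac{0.01}K>\frac25 .
\end{equation}

The sequence $(y_n)_{n\ge0}$ is a linear combination of the sequences $(\lambda^n)_{n\ge0}$, where $\lambda$ runs through
the $D^2+1$ numbers $r^2$ and $\overline{z_j}z_k$, $1\le j,k\le D$. Let $Q(z)=\sum q_nz^n$ be a Blaschke product with
exactly these zeros, repetitions included. Then
$$\sum_{n=0}^\infty q_ny_n=0,\qquad\sum_{n=0}^\infty|q_n|^2=1,\qquad|q_0|=r^2|b_0|^{2D},$$
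where the last equality uses $\prod_j|z_j|=|b_0|$. The Cauchy--Schwarz inequality and \eqref{close} now give
$$r^2|b_0|^{2D}y_0\le\left(\sum_{n=1}^\infty y_n^2\right)^{1/2}\le5\sqrt\varepsilon=\frac1{20}(2K)^{-K}.$$
However, $r^2\ge3/5$ and $D\le K$. By \eqref{b0} and \eqref{y0}, the left side is therefore at least
$\frac6{25}(0.99/K)^K$. This contradiction completes the proof.
\end{proof}

\begin{remark}
The proof explains the role of $1/\sqrt2$. If equality holds in \eqref{CS}, then $g$ is a Blaschke product with
$|b_n|=w_n$ for all $n$. Step 2 then forces $y_0=0$, while $y_0=K-2$.
\end{remark}

\begin{remark}
Let $q>p\ge1$ be integers, and let $\varrho$ be the Bohr radius of the functions $z^qf(z^p)$, $f\in\mathcal B$. The
equation $\varrho^qm(\varrho^p)=1$ implies that
$$\varrho^{2p}+\varrho^{2q}\ge1+2(1-\varrho^{2p})\Delta(\varrho^p).$$
Thus Theorems \ref{th1} and \ref{th2} improve the estimate $\varrho^{2p}+\varrho^{2q}\ge1$, which comes from \eqref{CS}, by
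an explicit amount.
\end{remark}

\begin{remark}
Let $1\le p<2$ and $s=r^{1/(2-p)}$. For $f\in\mathcal B$, H\"older's inequality gives
$$\sum_{n=0}^\infty|a_n|^pr^n\le M_f(s)^{2-p}\left(\sum_{n=0}^\infty|a_n|^2\right)^{p-1}\le\left(\frac{1-\Delta(s)}{\sqrt{1-s^2}}\right)^{2-p}.$$
Hence our estimates carry over to the powered Bohr sums studied in \cite{KP2}.
\end{remark}

It remains to treat the Bohr radius with a prescribed initial coefficient.

\begin{proof}[Proof of Corollary \ref{cor2}]
Let $a$ be small, and let
$$r^2=\frac{1-a}2+\tau a^2,\qquad0\le\tau\le1 .$$
All error terms below are uniform in $\tau$. Consider the unit vector $k(r)=(k_n)_{n\ge1}$, where
$k_n=\sqrt{1-r^2}\,r^{n-1}$. For $f\in\mathcal B$ with $|a_0|=a$, put
$$c(f)=\frac1{\sqrt{1-a^2}}\sum_{n=1}^\infty k_n|a_n| .$$
Then $M_f(r)\le1$ if and only if
\begin{equation}\label{crit}
c(f)\le\left(\frac{1-r^2}{r^2}\cdot\frac{1-a}{1+a}\right)^{1/2}=1-2\tau a^2+O(a^3).
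\end{equation}
We claim that
\begin{equation}\label{supc}
\sup_fc(f)=1-\frac{a^2}4+O(a^{5/2}).
\end{equation}

For the upper estimate, apply Theorem \ref{th3} with $w_0=a$ and $w_n=\sqrt{1-a^2}\,k_n$ for $n\ge1$. Here
$$\mu=\frac{1-a^2}{1-r^2}=2-2a+O(a^2),\qquad\sigma^2=2+O(a),\qquad d=2a+O(a^2).$$
Consequently,
$$(1-a^2)(1-c(f))=1-\sum_{n=0}^\infty w_n|a_n|\ge\frac{a^2}4-O(a^{5/2}).$$

For the lower estimate, let $b=1/\sqrt2$ and
$$F(z)=z\,\frac{b-z}{1-bz}=\sum_{n=1}^\infty F_nz^n,\qquad f=\frac{a+iF}{1+iaF}.$$
Then $f$ is a Blaschke product with $f(0)=a$, so the numbers $x_n=|a_n|/\sqrt{1-a^2}$, $n\ge1$, form a unit vector $x$.
Uniformly in $\overline\ID$,
$$f-a=i(1-a^2)\big(F-iaF^2+O(a^2)\big).$$
The coefficients $F_n$ are real, with $|F_n|=b^n$. Hence the coefficients $E_n$ of $F^2$ are real, with $|E_n|\le nb^n$, and
$$0\le|F_n-iaE_n|-b^n\le\frac12a^2n^2b^n .$$
Since $k(b)=(b^n)_{n\ge1}$, it follows that $\|x-k(b)\|_{\ell^2}=O(a^2)$. Also, $r-b=-a/(2\sqrt2)+O(a^2)$, so the
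expansion in \eqref{angle} gives
$$\|k(b)-k(r)\|_{\ell^2}^2=4(r-b)^2+O(a^3)=\frac{a^2}2+O(a^3).$$
Therefore
$$c(f)=1-\frac12\|x-k(r)\|_{\ell^2}^2=1-\frac{a^2}4+O(a^3),$$
and \eqref{supc} is proved.

By \eqref{crit} and \eqref{supc}, there is a constant $C$ such that Bohr's inequality holds for the whole class when
$\tau=\frac18-C\sqrt a$, and fails when $\tau=\frac18+C\sqrt a$. Since $M_f(r)$ increases with $r$, we conclude that
$$R(a)^2=\frac{1-a}2+\frac{a^2}8+O(a^{5/2})=\frac12\left(1-\frac a2\right)^2+O(a^{5/2}).\qedhere$$
\end{proof}

\end{document}
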